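\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{The Left-Right Model with One Bidoublet and One Doublet Has at Most Three Vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the most general renormalizable Higgs potential of the $SU(2)_L\otimes SU(2)_R\otimes U(1)$ model with one bidoublet and one doublet. We prove that it has at most three isolated vacua at tree level, and that this number is attained. Every vacuum with a non-zero doublet conserves electric charge. There are at most two such vacua, and there is only one if the charged Higgs mass exceeds a threshold, whose optimal value we find. In that case the only other possible vacua leave the left and right charged currents equally strong. Two of them can be present, and can lie deeper, however large the right-handed scale is. The sharp bound of three also holds for the general two-Higgs-doublet model with a $Z_2$-odd or $U(1)$-charged singlet.
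\end{abstract}

\begin{flushleft}
PACS: 12.60.Cn; 12.60.Fr
\end{flushleft}

\section{Introduction}

The standard electroweak model takes the $V-A$ form of the charged current as an input. Left-right models attribute it to the vacuum \cite{SM75,S79}, so their explanation is only as good as our knowledge of the minima of the Higgs potential. A very economical Higgs sector consists of one bidoublet and one $SU(2)_R$ doublet. Damanik \cite{Damanik} studied it with a five-parameter potential and obtained the low energy weak interaction from a particular choice of vacuum expectation values. A fit of this Higgs content to precision data was made in Ref.~\cite{Hsieh}. One would like to know whether the potential selects such a vacuum, and which other vacua can compete with it.

For larger left-right Higgs sectors the answers are partial. Dev, Mohapatra, Rodejohann and Xu \cite{Dev} found numerically that only a small part of the parameter space of the triplet model has an acceptable ground state, and Chauhan \cite{Chauhan} derived analytic conditions for that model. Kannike \cite{Kannike} described the bidoublet by light-cone variables and obtained boundedness conditions for the model with two doublets. Its extrema were also examined in Ref.~\cite{Fontes}. As far as we know, the maximal number of minima has not been found for any of these potentials.

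More is known for the two-Higgs-doublet model (2HDM). Its potential is a quadratic function on a light cone \cite{Maniatis,Ivanov07}, and Ivanov \cite{Ivanov08} proved that it has at most two isolated minima. But one additional singlet already changes the picture. Minima of different kinds can then coexist, and they have been studied by listing the types of stationary point and comparing their depths in pairs \cite{N2HDM,Ferreira19}. We know of no counterpart of Ivanov's theorem for that model. We shall see that the left-right model of Ref.~\cite{Damanik} poses the same mathematical problem.

In this paper we solve this counting problem for arbitrary couplings, including those which violate $CP$. A count of the Ivanov type allows two minima with the doublet switched on and two with it switched off. Our main new step shows that all four can never be present together. In Section 2 we define the model and its general potential. In Section 3 we prove the bounds on the vacua and show that they are sharp. In Section 4 we give the gauge boson and lepton masses in these vacua. Section 5 discusses the consequences, and Section 6 concludes.

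\section{The Model}

The electric charge is $Q=T_{3L}+T_{3R}+I/2$. The leptons are $\psi_L(2,1,-1)$ and $\psi_R(1,2,-1)$, and the Higgs fields are
\begin{equation}
\Phi=\begin{pmatrix}w^0&x^+\\ y^-&z^0\end{pmatrix}\sim(2,2,0),\qquad
\phi=\begin{pmatrix}n^+\\ k^0\end{pmatrix}\sim(1,2,1),
\end{equation}
with $\Phi\to U_L\Phi U_R^\dagger$ and $\phi\to U_R\phi$. Ref.~\cite{Damanik} lists $I=1$ for $\Phi$ and $I=0$ for $\phi$. These values must be interchanged, as we have done, for the components to have integer electric charges.

We introduce the gauge invariants
\begin{equation}
r_0={\rm Tr}\,\Phi^\dagger\Phi,\quad r_1+ir_2=2\det\Phi,\quad s=\phi^\dagger\phi,\quad
s\,r_3=2\phi^\dagger\Phi^\dagger\Phi\phi-s\,r_0 .
\end{equation}
An invariant term contains $\Phi$ an even number of times, and $\phi$ as often as $\phi^\dagger$. The bidoublet consists of two real vectors of $SO(4)$. Its invariants are generated by their three scalar products, which are combinations of $r_0,r_1,r_2$, and its bilinears contain the representation $(1,3)$ exactly once. Hence the most general renormalizable potential is
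\begin{equation}
V=\sum_{a=0}^2m_ar_a+m_ss+\sum_{a,b=0}^2\lambda_{ab}r_ar_b
+s\Big(\sum_{a=0}^2\alpha_ar_a-\beta r_3\Big)+\lambda_ss^2 ,
\label{V}
\end{equation}
with $\lambda_{ab}=\lambda_{ba}$. It has fifteen real parameters.

We can always choose the gauge $\phi=(0,\sqrt s)^T$. The bidoublet then splits into two doublets of the remaining $SU(2)_L\otimes U(1)_Y$, namely $h_1=(-(y^-)^*,(w^0)^*)^T$ and $h_2=(x^+,z^0)^T$, and
\begin{equation}
r_0=|h_1|^2+|h_2|^2,\qquad r_3=|h_2|^2-|h_1|^2,\qquad r_1+ir_2=2h_1^\dagger h_2 .
\end{equation}
These are the bilinears of the 2HDM \cite{Maniatis,Ivanov07}. They fill the light cone
\begin{equation}
K_p=\Big\{r:\ r_0\ge\sqrt{r_1^2+\dots+r_p^2}\Big\}
\end{equation}
with $p=3$. For $s>0$ the gauge orbits correspond one to one to the points $(r,s)$. For $s=0$ the variable $r_3$ drops out, and the orbits correspond to the points $(r_0,r_1,r_2)$ of $K_2$.

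By a \emph{vacuum} we mean a gauge orbit on which $V$ has a strict local minimum, so that $V$ is larger at all nearby points outside the orbit. This includes every stationary point at which all physical scalars have positive squared mass. Since $r_0$ and $s$ bound the fields, every convergent sequence of points $(r,s)$ comes from fields which have a convergent subsequence. This gives the following correspondence. The vacua with $\phi\ne0$ are the strict local minima of $V$ on $K_3\times(0,\infty)$. A vacuum with $\phi=0$ is a strict local minimum of $V|_{s=0}$ on $K_2$, and with any allowed $r_3$ it is also a local minimum of $V$ on $K_3\times[0,\infty)$.

The potential of Ref.~\cite{Damanik} keeps only $m_0,m_s,\lambda_{00},\alpha_0$ and $\lambda_s$. It does not depend on $r_1,r_2,r_3$. The vacuum expectation values chosen there therefore belong to a continuum of equally deep configurations, most of which break electric charge. The remaining terms in Eq.~(\ref{V}) are needed to select a vacuum.

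\section{The Vacua of the Higgs Potential}

We shall prove the following statements. They hold for all values of the parameters in Eq.~(\ref{V}).
\begin{enumerate}
\item[(i)] \emph{Every vacuum with $\phi\neq0$ conserves electric charge. In a suitable gauge it has the form}
\begin{equation}
\langle\Phi\rangle=\begin{pmatrix}we^{i\theta}&0\\0&z\end{pmatrix},\qquad
\langle\phi\rangle=\begin{pmatrix}0\\k\end{pmatrix},\qquad w,z\ge0,\quad k>0 .
\label{VEV}
\end{equation}
\item[(ii)] \emph{There are at most three vacua. At most two have $\phi\ne0$, and at most two have $\phi=0$. Both patterns $2+1$ and $1+2$ occur.}
\item[(iii)] \emph{If two vacua have $\phi\ne0$, the deeper one is the global minimum of $V$.}
\item[(iv)] \emph{Let $v^2=w^2+z^2>0$. If the charged Higgs mass in the vacuum (\ref{VEV}) satisfies}
\begin{equation}
m_{H^\pm}^2>4\lambda_{00}\left[v^2+\frac{(z^2-w^2)^2}{k^2}\right],
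\label{threshold}
\end{equation}
\emph{then $V$ has no other local minimum with $\phi\ne0$. The factor $4$ cannot be lowered.}
\end{enumerate}

\subsection{Quadratic Functions on the Light Cone}

Let $f$ be any quadratic polynomial on $C=K_p\times\mathbb R^m$, with $p\ge2$ and $m\ge0$, and let $\Lambda$ be its constant Hessian. For $X=(r,\xi)$ and $X'=(r',\xi')$ we write
\begin{equation}
X\cdot X'=r_0r_0'-\sum_{j=1}^pr_jr_j',\qquad H_\zeta(X,X')=\Lambda(X,X')-\zeta\,X\cdot X' .
\end{equation}
At a local minimum $X$ with $r\ne0$ there is a Lagrange multiplier $\zeta\ge0$ such that
\begin{equation}
\nabla f(X)\,U=\zeta\,X\cdot U\quad\text{for all }U,\qquad \zeta\,X\cdot X=0 .
\label{stat}
\end{equation}
If $X\cdot X=0$, the second order condition says that $H_\zeta\ge0$ on the tangent hyperplane $\mathcal T_X=\{U:X\cdot U=0\}$. Conversely, Eq.~(\ref{stat}) with $\zeta>0$ and $H_\zeta$ positive definite on $\mathcal T_X$ gives a strict local minimum. Expanding $f$ about $X$ we obtain, for every $Y$,
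\begin{equation}
f(Y)-f(X)=\tfrac12H_\zeta(Y-X,Y-X)+\tfrac12\zeta\,Y\cdot Y .
\label{identity}
\end{equation}

We need two properties of such functions. The bound of two minima which they contain is due to Ivanov \cite{Ivanov08} for the 2HDM and to Mart\'{\i}nez \cite{Martinez} for a ball, and related counts for other quadrics are in Refs.~\cite{Wang,Ai}. We give a direct proof, because we must also consider negative $s$, where no positivity of $\Lambda$ can be assumed.

\medskip\noindent
\textbf{(A)} \emph{Let $X_1\ne X_2$ be local minima of $f$ on $C$, at least one of them strict. Then $X_1\cdot X_2>0$, $X_i\cdot X_i=0$ and $\zeta_i>0$. If $\zeta_1\ge\zeta_2$, then $H_{\zeta_1}\ge0$ on the whole space, and $X_1$ is a global minimum.}
\medskip

Suppose first that $X_1\cdot X_2=0$. Then one of the two $r$ parts is a non-negative multiple of the other, and a half-line starting at one minimum passes through the other and stays in $C$. A quadratic function with two local minima on a half-line is constant, which contradicts strictness. So $X_1\cdot X_2>0$, and both $r$ parts are non-zero.

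Suppose next that $\zeta_i=0$. Then $\nabla f(X_i)=0$, and $\Lambda\ge0$ on at least an open half-space of directions, hence on all directions. So $f$ is convex and is constant on the segment joining the minima, which is again a contradiction. Therefore $\zeta_i>0$ and $X_i\cdot X_i=0$.

Now put $d=X_1-X_2$ and $\delta=\zeta_1-\zeta_2\ge0$. Subtracting the two conditions (\ref{stat}) gives
\begin{equation}
H_{\zeta_1}(d,U)=\delta\,X_2\cdot U\quad\text{for all }U,\qquad
H_{\zeta_1}(d,d)=\delta\,X_1\cdot X_2\ge0 .
\label{diff}
\end{equation}
A vector $U$ in $\mathcal T_{X_2}$ is orthogonal to a light-like vector, so $U\cdot U\le0$ and
\begin{equation}
H_{\zeta_1}(U,U)=H_{\zeta_2}(U,U)-\delta\,U\cdot U\ge0 .
\end{equation}
Since $X_2\cdot d>0$, the whole space is the direct sum of $\mathcal T_{X_2}$ and the line through $d$. By Eq.~(\ref{diff}) there is no cross term between them. Hence $H_{\zeta_1}\ge0$, and Eq.~(\ref{identity}) shows that $X_1$ is a global minimum. This proves (A).

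\medskip\noindent
\textbf{(B)} \emph{If $f$ has two strict local minima on $C$, then it has no other local minimum, and $f\to+\infty$ at infinity in $C$.}
\medskip

Call the strict minima $X_1,X_2$, with $\zeta_1\ge\zeta_2$ and $d,\delta$ as above. We first note that
\begin{equation}
\ker H_{\zeta_1}\ \text{contains no two-dimensional subspace which contains }d .
\label{noplane}
\end{equation}
Indeed $X_1\cdot d\ne0$. Such a subspace, translated to $X_1$, would thus cut the surface $Y\cdot Y=0$ in a smooth curve through $X_1$. By Eq.~(\ref{identity}), $f$ would be constant on this curve.

Suppose there is a third local minimum. Relabel the three as $X_a,X_b,X_c$ with $\zeta_a\ge\zeta_b\ge\zeta_c$, and put $d_{ab}=X_a-X_b$ and $d_{ac}=X_a-X_c$. Each pair contains a strict minimum, so by (A) both $X_a$ and $X_b$ are global minima. Eqs.~(\ref{identity}) and (\ref{diff}) give
\begin{equation}
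0=f(X_b)-f(X_a)=\tfrac12(\zeta_a-\zeta_b)\,X_a\cdot X_b .
\end{equation}
Hence $\zeta_a=\zeta_b$ and $d_{ab}\in\ker H_{\zeta_a}$. Eq.~(\ref{diff}) for the pair $a,c$ then gives $(\zeta_a-\zeta_c)X_c\cdot d_{ab}=0$. If $\zeta_a>\zeta_c$, the vector $d_{ab}$ lies in $\mathcal T_{X_c}$, while
\begin{equation}
H_{\zeta_c}(d_{ab},d_{ab})=-2(\zeta_a-\zeta_c)\,X_a\cdot X_b<0 .
\end{equation}
This violates the second order condition. So all three multipliers are equal, and the kernel contains both $d_{ab}$ and $d_{ac}$. These vectors are independent, because the line through $X_a$ and $X_b$ meets $Y\cdot Y=0$ only at these two points. Their span contains $d$, in contradiction with (\ref{noplane}).

For the behaviour at infinity, take a non-zero $U\in C$. Then
\begin{equation}
\Lambda(U,U)=H_{\zeta_1}(U,U)+\zeta_1\,U\cdot U\ge0 ,
\end{equation}
and equality requires $U\in\ker H_{\zeta_1}$ and $U\cdot U=0$. Suppose that equality holds. If $\delta>0$, Eq.~(\ref{diff}) gives $X_2\cdot U=0$. Then $f$ is constant on the half-line $X_2+tU$, $t\geq0$, and $X_2$ is not strict. If $\delta=0$, both $d$ and $U$ are in the kernel. They are independent since $d\cdot d<0$, which contradicts (\ref{noplane}). So $\Lambda$ is strictly positive on the non-zero vectors of the closed cone $C$, and $f$ grows quadratically there. This proves (B).

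\subsection{The Number of Vacua}

We now add a variable $s\ge0$. The next property is the one which removes the fourth minimum.

\medskip\noindent
\textbf{(C)} \emph{Let $f$ be a quadratic polynomial with two strict local minima on $C\times[0,\infty)$ at which $s>0$. Then no global minimum of $f|_{s=0}$ is a local minimum of $f$ on $C\times[0,\infty)$.}
\medskip

We continue $f$ to the unphysical values $s<0$. The set $C\times\mathbb R$ is of the type treated above, with $m+1$ in place of $m$. By (B), the two given points are the only local minima of $f$ on this set, and $f\to+\infty$ at infinity. In particular, $f$ attains its least value on the closed half $s\le0$.

Suppose that $Y$ is a global minimum of $f|_{s=0}$ and also a local minimum on the half $s\ge0$. If the least value on $s\le0$ is attained at a point with $s<0$, that point is a third local minimum on $C\times\mathbb R$. Otherwise it is attained at $s=0$, and therefore at $Y$. Then $Y$ is a local minimum on both halves, so it is a third local minimum on $C\times\mathbb R$. Both cases contradict (B), and (C) follows.

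We apply this to the potential (\ref{V}). By (B) on $K_3\times\mathbb R$, at most two vacua have $\phi\ne0$. By (B) on $K_2$, at most two have $\phi=0$. If there are two of the second kind, (A) shows that one of them is a global minimum of $V|_{s=0}$. It is also a local minimum on $K_3\times[0,\infty)$, so (C) forbids two vacua of the first kind. Hence there are at most three vacua, which is the bound in (ii). Statement (iii) is (A) applied to $K_3\times\mathbb R$.

\subsection{Charge Conservation and Uniqueness}

The potential is linear in $r_3$, with slope $-\beta s$. A point with $s>0$ in the interior of $K_3$ therefore cannot be a strict local minimum. For $\beta\ne0$ it cannot be a local minimum at all. On the boundary of $K_3$ we have $|h_1|^2|h_2|^2=|h_1^\dagger h_2|^2$, so the two doublets are parallel. A gauge rotation removes their upper components and the phase of $z^0$, which proves (i).

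In the vacuum (\ref{VEV}) we have $r_0=v^2$, $r_1+ir_2=2wze^{i\theta}$, $r_3=z^2-w^2$ and $s=k^2$. For $v\ne0$ the $r_3$ component of Eq.~(\ref{stat}) reads
\begin{equation}
\beta k^2=\zeta\,(z^2-w^2).
\label{zeta}
\end{equation}
The invariants have no terms linear in the charged fields. So in Eq.~(\ref{identity}) the charged mass term comes only from $\frac12\zeta\,r\cdot r$. With $\tilde\phi=i\tau_2\phi^*$ we have $r\cdot r=4|\tilde\phi^\dagger\Phi^\dagger\Phi\phi|^2/s^2$, and to second order
\begin{equation}
\tfrac12\zeta\,r\cdot r=2\zeta\left|we^{-i\theta}x^++z\,y^++\frac{w^2-z^2}{k}\,n^+\right|^2 .
\end{equation}
The one physical charged scalar thus has
\begin{equation}
m_{H^\pm}^2=2\zeta\left[v^2+\frac{(z^2-w^2)^2}{k^2}\right].
\label{mH}
\end{equation}

Suppose that there is another local minimum with $\phi\ne0$, and let $\zeta_1$ be the larger of the two multipliers. By (A) we have $H_{\zeta_1}\ge0$. On the unit vector in the $r_0$ direction this gives
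\begin{equation}
\zeta\le\zeta_1\le2\lambda_{00} .
\end{equation}
By Eq.~(\ref{mH}), this is incompatible with Eq.~(\ref{threshold}). The uniqueness in (iv) follows.

\subsection{The Bounds Are Attained}

\emph{The pattern $1+2$.} Choose $z>0$, $k>2z$ and $\frac12<\lambda_s\le\frac32$, and put $R=2z^2+k^2$. Consider
\begin{equation}
V=-2Rr_0-2(z^2+\lambda_sk^2)s+2r_0^2-r_1^2+s(3r_0-r_3)+\lambda_ss^2 .
\label{ex1}
\end{equation}
Its quartic part is positive for all non-zero fields. The point $r=(z^2,0,0,z^2)$, $s=k^2$ is the configuration of Ref.~\cite{Damanik}, with $w=0$. It satisfies Eq.~(\ref{stat}) with $\zeta=k^2/z^2>4$. On tangent vectors $U=(a,b,c,a;u)$ we find
\begin{equation}
H_\zeta(U,U)=4a^2+4au+2\lambda_su^2+(\zeta-2)b^2+\zeta c^2 ,
\end{equation}
which is positive definite. So this point is a vacuum. At $s=0$,
\begin{equation}
V=(r_0-R)^2+(r_0^2-r_1^2)-R^2
\end{equation}
has strict minima at $r=(R,\pm R,0,0)$. There $\partial V/\partial s=4z^2+(3-2\lambda_s)k^2>0$, so these are two more vacua. The depths differ by
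\begin{equation}
V_{\phi=0}-V_{\phi\ne0}=(\lambda_s-1)k^4-2z^2k^2-2z^4 .
\label{depth}
\end{equation}

\emph{The pattern $2+1$.} In units of an arbitrary mass, and up to a constant, take
\begin{equation}
\begin{split}
V&=(r_0-10)^2+\tfrac32r_2^2+(s-\sigma)^2+10(r_0^2-r_1^2-r_2^2),\\
\sigma&=25r_0-18r_1-18r_2 .
\end{split}
\end{equation}
This potential is non-negative. It vanishes only at $r=(10,\pm10,0,0)$ with $s=250\mp180$, and these are two vacua with $\phi\ne0$. Their multiplier is $\zeta=20$, and the kernel of $H_{20}$ is spanned by $(0,1,0,0;-18)$, which is not tangent at either point.

At $r=(5,3,4,0)$, $s=0$ we have $\sigma=-1$ and $\partial V/\partial s=2>0$. The gradient with respect to $(r_0,r_1,r_2)$ is $8\,(5,-3,-4)$, so $\zeta=8$. In the tangent basis $(5,3,4)$, $(0,-4,3)$, the form $H_8$ is ${\rm diag}(100,375)$. This point is therefore a third vacuum.

In both examples the multipliers are positive and the tangent Hessians are positive definite. By the implicit function theorem, each pattern persists on an open set of the fifteen parameters, in particular for $\beta\ne0$. Multiplying $V$ by a small number makes all couplings perturbative. This completes (ii).

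\emph{The threshold.} Choose any $z>w>0$, $k>0$ and $0<\zeta<2\lambda_{00}$. With $\gamma=(z^2-w^2)/k^2$, take
\begin{equation}
V=\Big(\lambda_{00}-\frac\zeta2\Big)(r_0-v^2)^2+(s-k^2)^2
+\frac\zeta2\Big[r_2^2+(r_3-\gamma s)^2+r\cdot r\Big].
\end{equation}
The $r_3^2$ terms cancel, so this is of the form (\ref{V}) up to a constant. It is non-negative, and it vanishes exactly on the two orbits (\ref{VEV}) with $\theta=0$ and $\theta=\pi$. Both have the multiplier $\zeta$. Since $\zeta$ can be arbitrarily close to $2\lambda_{00}$, Eq.~(\ref{mH}) shows that the factor $4$ in Eq.~(\ref{threshold}) is optimal. This completes (iv).

\section{The Gauge Boson and Lepton Masses}

The mass formulas in the vacuum (\ref{VEV}) are standard \cite{S79,Hsieh}. We record them because, by (i), they cover every vacuum with $\phi\ne0$.

\subsection{Gauge Boson Masses}

We take $g_L=g_R=g$ and call the $U(1)$ coupling $g'$. The Higgs kinetic terms give
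\begin{equation}
\begin{split}
L_B={}&\frac{g^2}{2}\Big[v^2W_L^+W_L^-+(v^2+k^2)W_R^+W_R^--2wz\,(e^{i\theta}W_L^-W_R^++{\rm h.c.})\Big]\\
&+\frac{g^2v^2}{4}(W_L^3-W_R^3)^2+\frac{k^2}{4}(gW_R^3-g'B)^2 .
\end{split}
\label{LB}
\end{equation}
The photon, proportional to $g'W_L^3+g'W_R^3+gB$, is massless. With $\bar g^2=g^2+g'^2$, the other masses are
\begin{align}
m^2_{W,W'}&=\frac{g^2}{4}\Big[2v^2+k^2\mp\sqrt{k^4+16w^2z^2}\Big],\\
m^2_{Z,Z'}&=\frac14\Big[2g^2v^2+\bar g^2k^2\mp\sqrt{(2g^2v^2-\bar g^2k^2)^2+4g^4v^2k^2}\Big].
\end{align}
For $k\gg v$ we recover $m_W^2=g^2v^2/2=m_Z^2\cos^2\theta_W$, where $\sin^2\theta_W=g'^2/(g^2+2g'^2)$ and $v\simeq174$ GeV. Inverting the charged mass matrix gives the ratios of the Fermi couplings,
\begin{equation}
\frac{G_{RR}}{G_{LL}}=\frac{v^2}{v^2+k^2},\qquad \frac{|G_{LR}|}{G_{LL}}=\frac{2wz}{v^2+k^2},
\end{equation}
so the charged current is dominantly $V-A$. The vacua with $\phi=0$ correspond to $k=0$. In them Eq.~(\ref{LB}) treats $W_L$ and $W_R$ alike, and at least two neutral gauge bosons are massless.

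\subsection{Lepton Masses}

With $\tilde\Phi=\tau_2\Phi^*\tau_2$, the Yukawa terms $\bar\psi_L(G\Phi+\tilde G\tilde\Phi)\psi_R+{\rm h.c.}$ are gauge invariant. They give the mass matrices
\begin{equation}
M_l=Gz+\tilde Gwe^{-i\theta},\qquad M_\nu=Gwe^{i\theta}+\tilde Gz .
\end{equation}
If $\beta\ne0$ and $v\ne0$, Eq.~(\ref{zeta}) forces $z\ne w$. We can then solve for the couplings,
\begin{equation}
G=\frac{zM_l-we^{-i\theta}M_\nu}{z^2-w^2},\qquad
\tilde G=\frac{zM_\nu-we^{i\theta}M_l}{z^2-w^2}.
\end{equation}
Thus every such vacuum accommodates arbitrary lepton masses and mixing. For $w=0$, light neutrinos require $\tilde G\ll G$, which is the first scenario of Ref.~\cite{Damanik}. The seesaw proposed there as a second scenario does not arise with these fields. The renormalizable Lagrangian conserves lepton number, and the neutrinos are Dirac particles.

\section{Discussion}

In the triplet model, charge conservation restricts the couplings \cite{Dev}. In the present model it follows from $\langle\phi\rangle\ne0$. The threshold (\ref{threshold}) is also easy to meet. For $k\gg v$ it is $m_{H^\pm}\gtrsim350\sqrt{\lambda_{00}}$ GeV. For $\lambda_{00}\le4\pi$ and $k\ge10v$, a charged Higgs boson heavier than $1.25$ TeV is enough. Related results for the 2HDM are the discriminant of Ref.~\cite{IvanovSilva} and the finding of Ref.~\cite{Camacho} that two minima bound the scalar spectrum.

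Above the threshold, the only competitors of the $V-A$ vacuum have $\phi=0$. If the quartic part of $V$ is positive for all non-zero fields, a global minimum exists. The $V-A$ vacuum is then the ground state if and only if its energy does not exceed the minimum of $V(\Phi,0)$, which involves the bidoublet alone. This comparison cannot be omitted. For $\lambda_s\le1$, Eq.~(\ref{depth}) shows that the vacuum of Ref.~\cite{Damanik} is a false vacuum of the potential (\ref{ex1}), however large $k/z$ is. For $1<\lambda_s\le\frac32$ it is the ground state once $k/z$ is large enough.

Properties (A)--(C) do not use the special form of Eq.~(\ref{V}). They show that \emph{any} quadratic polynomial on $K_p\times\mathbb R^m\times[0,\infty)$ has at most three strict local minima. This covers the most general 2HDM with a singlet $S$ which is the only scalar charged under a $Z_2$ or $U(1)$ symmetry, on putting $s=|S|^2$. Vacua related by that symmetry are counted once. The model of Refs.~\cite{N2HDM,Ferreira19} is a special case, and it attains the bound. With $(u_1,u_2,u_3)=(|h_1|^2,|h_2|^2,S^2)$, the potential
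\begin{equation}
V=\sum_i(u_i^2-u_i)+4\sum_{i<j}u_iu_j
\end{equation}
has a vacuum on each of the three axes.

Property (C) also gives a coexistence rule for these singlet models which is not of the pairwise type of Ref.~\cite{Ferreira19}. If two vacua have $S\ne0$, then no vacuum with $S=0$ breaks electric charge or breaks $CP$ spontaneously. Indeed, a charge-breaking vacuum lies inside $K_3$, so it makes $V|_{s=0}$ convex and is its global minimum. A $CP$-conjugate pair of vacua consists of global minima of $V|_{s=0}$ by (A).

For $n\ge1$ singlets with independent symmetries, we can fix which of $s_2,\dots,s_n$ vanish and treat the others as the variables $\xi$. Each of the $2^{n-1}$ choices allows three vacua, so there are at most $3\cdot2^{n-1}$. We do not know whether this is sharp for $n\ge2$.

All our results concern the tree-level potential. We have not counted continuous families of inequivalent minima, computed the lifetime of false vacua, or explained the smallness of the neutrino masses.

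\section{Conclusion}

The general potential of the left-right model with one bidoublet and one doublet has at most three vacua, and three are possible. Those with a non-zero doublet automatically conserve electric charge and number at most two. Above the optimal charged Higgs mass (\ref{threshold}) the $V-A$ vacuum is the only one of this kind, and it can be undercut only by a minimum with a vanishing doublet. The same argument extends the two-minima theorem of the 2HDM to a sharp three-minima theorem for two doublets and a $Z_2$-odd or $U(1)$-charged singlet.

\end{document}
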